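# Singularities of the mean curvature flow for equifocal submanifolds and singular Riemannian foliations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the finite time singularities of the mean curvature flow of the leaves of a closed singular Riemannian foliation with basic mean curvature on a compact manifold. The tangent flow is always unique, it is a cylinder over a minimal leaf of the slice foliation, and every such cylinder occurs. For an equifocal submanifold of any codimension, we show that $(T-t)|A|^2$ converges to half the number of focal hyperplanes through the limit point, and we solve the flow explicitly.

## 1. Introduction

A family $L_t$ of compact submanifolds of a Riemannian manifold $N$ is a mean curvature flow if its velocity is the mean curvature vector $H$, the trace of the second fundamental form $A$. We write $|A|$ for the Hilbert–Schmidt norm and $T$ for the maximal existence time. A singularity at $T<\infty$ is of type I if $(T-t)\max|A|^2$ stays bounded. Following the work of Liu–Terng [LT1] on isoparametric submanifolds of Euclidean space, Koike proved the following.

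**Fact 1 ([K1], Theorems A and B).** *Let $M$ be an equifocal submanifold of a symmetric space of compact type.*

(i) *Each focal submanifold $F$ is the finite time limit of a flow of parallel submanifolds of $M$. It is also the limit of a flow of focal submanifolds from any stratum having $F$ in its boundary.*

(ii) *Such a singularity is of type I, provided that $M$ is irreducible, its codimension is at least two, and the fibration onto $F$ is spherical.*

Koike [K2] later showed that every non-minimal equifocal submanifold collapses, and that only one flow of parallel submanifolds ends at a given $F$. Liu–Radeschi [LiR] showed that these flows are ancient and come from the minimal parallel submanifold. Baba–Koike [BK] obtained explicit formulas and backward asymptotics for equifocal hypersurfaces.

The parallel and focal submanifolds of $M$ belong to a much larger class. We call a singular Riemannian foliation *generalized isoparametric* if its leaves are compact and $H$ is basic on the union of the regular leaves. The orbits of a compact connected group of isometries are an example. By Lin–Mendes–Radeschi [LMR, Theorem B], so is every singular Riemannian foliation with compact leaves on a compact symmetric space. Alexandrino–Radeschi removed the hypotheses of Fact 1 (ii) in this generality (see [ACG] for non-compact versions).

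**Fact 2 ([AR]).** *For a generalized isoparametric foliation of a compact manifold, the flow of a leaf moves through leaves. If $T<\infty$, it converges to a leaf of smaller dimension and the singularity is of type I.*

These results do not say whether the rescaled flow converges, what its limit is, or which limits occur. We answer these three questions.

Let $F$ be a leaf, $p\in F$ and $V:=T_p^\perp F$. Identify a small ball in $V$ with its image under the exponential map. The components of the intersections of the leaves with this ball, extended by homotheties, are the *slice leaves*. They form the *slice foliation* of $V$. A *profile* of $F$ at $p$ is a slice leaf $\Sigma$ of dimension $k\ge1$ which is a minimal submanifold of the unit sphere of $V$. It defines the self-shrinking flow
$$T_pF\times\sqrt{-2k\tau}\,\Sigma\subset T_pN\qquad(\tau<0).\tag{1.1}$$

We say that $L_t$ *collapses onto* $F$ if $T<\infty$ and $L_t\to F$ in the Hausdorff sense as $t\to T$. The components of $L_t\cap V$ then form finitely many continuous families $\Sigma_t$, which we call *sheets*. A sheet *has profile* $\Sigma$ if $\Sigma_t/\sqrt{2k(T-t)}$ converges smoothly to $\Sigma$.

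Smooth convergence of leaves allows multiplicity: the leaves are images of immersions of a fixed finite cover of the limit, and these immersions converge in $C^\infty$ to the covering map. We call a profile *strictly maximal* if it is a non-degenerate local maximum of the volume among the slice leaves of its stratum in the unit sphere (see 2.2).

**Theorem A.** *Consider a generalized isoparametric foliation of a compact Riemannian manifold $N$, a leaf $F$ and a point $p\in F$.*

(i) *For every profile $\Sigma$ at $p$, there is an ancient flow of leaves which collapses onto $F$ and has a sheet with profile $\Sigma$. Every stratum having $F$ in its boundary contains such a flow, for some $\Sigma$.*

(ii) *Conversely, let $L_t$ be any flow of regular or singular leaves collapsing onto $F$, and set $k:=\dim L_t-\dim F$. Then every sheet has a profile $\Sigma$, and these profiles are congruent. The tangent flow at $(p,T)$ is unique and is the union of the corresponding flows (1.1). Moreover, $(T-t)|H|^2\to k/2$ uniformly, and*
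$$\lim_{t\to T}(T-t)\max_{L_t}|A|^2=\frac1{2k}\max_\Sigma|A^\Sigma|^2,$$
*where $A^\Sigma$ is the second fundamental form of $\Sigma$ in $V$.*

(iii) *If $\Sigma$ is strictly maximal, the flow in* (i) *is unique up to translation of time, and the rescaled sheet converges at the rate $O(\sqrt{T-t})$.*

Thus the singularity models at $F$ are given exactly by its profiles. The proof of (ii) uses the Łojasiewicz inequality, a method which goes back to Simon [Si]. Uniqueness of tangent flows is known for compact shrinkers [Sc] and round cylinders [CM], but those theorems do not cover (1.1) for a general profile.

More can be said when the slice foliation is polar. This holds for all polar foliations [A], and so for all equifocal submanifolds. The slice foliation then has a finite reflection group and a Weyl chamber.

**Theorem B.** *In Theorem A, assume that $F$ is singular and its slice foliation is polar.*

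(i) *Each face of the Weyl chamber whose slice leaves are not points meets exactly one profile. This profile is strictly maximal, so it belongs to exactly one flow, up to translation of time.*

(ii) *Let $g$ be the number of reflections in the reflection group. The flow of regular leaves collapsing onto $F$ satisfies*
$$\lim_{t\to T}(T-t)|A|^2=\frac g2$$
*uniformly. For an equifocal submanifold in a simply connected symmetric space of compact type, $g$ is the number of focal hyperplanes through the point representing $F$.*

The limit does not depend on the multiplicities or on the ambient metric. The spherical fibrations of Fact 1 are the case $g=1$.

Finally, let $M$ be an equifocal submanifold of codimension $l$ in a simply connected symmetric space of compact type. Its parallel submanifolds $M_x$ are parametrized by an open alcove $C$, and its focal submanifolds by $\partial C$. Let $R_+$ be the positive roots, $m^e_\alpha,m^o_\alpha$ the multiplicities, and $\omega_1,\dots,\omega_l$ the fundamental weights, normalized as in 2.5. Set
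$$c_i:=\sum_{\alpha\in R_+}(m_\alpha^e+m_\alpha^o)\langle\alpha,\omega_i\rangle>0.$$

**Theorem C.** *There are real trigonometric polynomials $y_1,\dots,y_l$, obtained by solving finite triangular linear systems, such that $y:\overline C\to\mathbb R^l$ is injective, is a diffeomorphism of $C$ onto its image, and has the following properties.*

(i) *Every flow $M_{x(t)}$ of parallel submanifolds satisfies*
$$y_i(x(t))=e^{c_it}y_i(x(0))\qquad(1\le i\le l).$$
*For $w\in\partial C$, the flow collapsing onto $M_w$ at time $T$ is given by $y_i(x(t))=e^{c_i(t-T)}y_i(w)$.*

(ii) *The minimal parallel submanifold corresponds to $x_*:=y^{-1}(0)$. It satisfies*
$$|A|^2=\sum_{i=1}^lc_i-\sum_{i=1}^l{\rm Ric}(\xi_i,\xi_i),$$
*where $(\xi_i)$ is an orthonormal basis of the normal space. For a non-stationary flow, set $c_*:=\min\{c_i\mid y_i(x(0))\ne0\}$. Then $e^{-c_*t}|x(t)-x_*|$ and $e^{-c_*t}|H|$ have finite positive limits as $t\to-\infty$.*

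This extends the backward limits of $|H|$ and $|A|^2$ found for hypersurfaces in [LT2] and [BK] to every codimension. The use of invariant functions to integrate the flow is due to Liu–Terng [LT1] in the Euclidean case. The algebra behind Theorem C is familiar for Sutherland systems, where the $c_i$ appear as frequencies of small oscillations [CS], [Pe], and the $y_i$ correspond to the classical eigenfunctions of [LS]. We prove what we need directly.

Theorem A gives no rate at a general profile, which suggests a question that we leave open.

**Question.** *Is there a generalized isoparametric foliation with a rescaled sheet that converges more slowly than every power of $T-t$?*

In the last section we work out two families of examples.

## 2. Preliminaries

We collect the known results used below. Throughout, $N$ is compact and connected and carries a generalized isoparametric foliation.

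**2.1. Strata and the local model.** We refer to [Mo], [MR, Theorem A] and [ACG, §2]. The leaves are equidistant, their dimension is lower semicontinuous, and the regular leaves are dense. A *stratum* is a component of the union of the leaves of a fixed dimension. It is a submanifold, on which the foliation is a regular Riemannian foliation. A vector field on a stratum is *projectable* if it descends to the local quotients.

Let $F$ be a leaf of dimension $d$ and $E:=T^\perp F$. The map $\exp^\perp$ identifies a small disc bundle in $E$ with a saturated tube around $F$. The induced foliation extends to $E$ and is invariant under positive homotheties. There is a metric connection on $E$, in general not the normal connection, whose horizontal curves lie in leaves.

Hence each leaf $L$ in $E$ meets every fibre, and parallel translation for this connection carries $L\cap E_p$ onto $L\cap E_q$. The holonomy group permutes the finitely many components of $L\cap E_p$ transitively. The slice foliation of $V=E_p$ is a singular Riemannian foliation for the flat metric. Its leaves are compact and lie in spheres centred at $0$.

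Let $P_u$ be parallel translation along the geodesic of $F$ with initial vector $u\in T_pF$. In the chart
$$\psi(u,v):=\exp^\perp(P_uv)\qquad(u\in T_pF,\ v\in V\text{ small}),\tag{2.1}$$
a leaf $L$ is the product of a ball in $T_pF$ with $L\cap V$. Also $d\psi_0={\rm id}$.

**2.2. The volume function.** By the Reeb stability theorem, a leaf $\Sigma$ in a stratum $S$ has a neighborhood in $S$ of the form $(\widetilde\Sigma\times D)/\Gamma$. Here $\Gamma$ is the finite holonomy group of $\Sigma$, $\widetilde\Sigma$ is the holonomy cover, and $D$ is a transversal disc. In particular, if points of $S$ converge to a point of $\Sigma$, their leaves converge smoothly to $\Sigma$.

Let ${\rm vol}^*$ be the volume of a leaf multiplied by the order of its holonomy group. It equals the volume of $\widetilde\Sigma\times\{x\}$, so it is smooth on $S$. If $H$ is tangent to $S$ and projectable, the first variation formula gives
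$$H=-{\rm grad}\log{\rm vol}^*.\tag{2.2}$$
All this applies to the slice foliation of the unit sphere as well. A profile is strictly maximal if the Hessian of ${\rm vol}^*|_D$ at $0$ is negative definite.

**2.3. Analyticity.** The leaves of a singular Riemannian foliation with compact leaves on a round sphere are the fibres of a polynomial map [LyR]. By the Tarski–Seidenberg theorem, each stratum $S$ is therefore semialgebraic. So is the map sending $x\in S$ to the orthogonal projection onto the tangent space of its leaf.

Semialgebraic $C^\infty$ maps are real analytic [BCR, Proposition 8.1.8]. Hence $S$ is an analytic submanifold, the tangent distribution of the leaves is analytic on $S$, and so is their mean curvature vector. When (2.2) holds, $\log{\rm vol}^*$ is analytic too.

We also use the Łojasiewicz inequality [Lo]: if $\varphi$ is analytic, then near any point $x_0$ we have $|\varphi-\varphi(x_0)|^\beta\le{\rm const}\cdot|{\rm grad}\,\varphi|$ for some $\beta\in[\frac12,1)$.

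**2.4. Polar slice foliations.** A polar slice foliation consists of an isoparametric submanifold with its parallel and focal submanifolds ([A], [PT]). A section carries a finite reflection group. Let $n_1,\dots,n_g$ be the unit normals of its mirrors which are positive on a fixed chamber. The mirrors have positive multiplicities $m_i$, invariant under the group.

The closed chamber meets each slice leaf once, and its open faces, including the chamber itself, correspond to the strata. For $x$ in a face $\sigma$, set $I:=\{i\mid\langle n_i,x\rangle>0\}$. The slice leaf through $x$ has dimension $k=\sum_{i\in I}m_i$, and its mean curvature vector in $V$ is
$$-\sum_{i\in I}\frac{m_in_i}{\langle n_i,x\rangle},\tag{2.3}$$
which is tangent to $\sigma$. On the regular slice leaf through $x$ we have $|A|^2=\sum_im_i\langle n_i,x\rangle^{-2}$. See [LT1] and [LT2].

**2.5. Equifocal submanifolds.** Let $M$ be as in Theorem C. By [TT] and [HLO], its parallel and focal submanifolds form a generalized isoparametric foliation with flat sections. The reflections in the focal hyperplanes of a normal space $\mathfrak a$ generate an affine Weyl group $W$, which preserves the multiplicities. The leaf space is a compact alcove $\overline C$. The reflection group of the slice foliation at $w\in\overline C$ is the stabilizer of $w$ in $W$.

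Take a special vertex of $C$ as the origin. There is then a reduced root system $R\subset\mathfrak a$ such that the focal hyperplanes are $\langle\alpha,x\rangle=j\pi$ with $\alpha\in R_+$ and $j\in\mathbb Z$. We have $W=W_0\ltimes\pi Q^\vee$, where $W_0$ is the Weyl group and $Q^\vee$ the coroot lattice [Bo, Ch. VI, §2]. The multiplicity of a focal hyperplane is $m_\alpha^e$ for even $j$ and $m_\alpha^o$ for odd $j$.

By [K1, Lemma 3.1 and (3.1)] (see also [K2]), the flows $M_{x(t)}$ correspond to the integral curves in $C$ of
$$X=-\frac12\sum_{\alpha\in R_+}\Big((m^e_\alpha+m^o_\alpha)\cot\langle\alpha,x\rangle+(m^e_\alpha-m^o_\alpha)\csc\langle\alpha,x\rangle\Big)\alpha.\tag{2.4}$$

## 3. Proofs of Theorems A, B and C

If a function $f$ is constant on a submanifold $L$, then $\Delta_Lf=0$, that is,
$$df(H)=-{\rm tr}_{TL}\,{\rm Hess}f.\tag{3.1}$$
The first two lemmas are close to results of [AR]. We include proofs because we need them for singular leaves as well.

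**Lemma 3.1.** (i) *Let $F$ be a leaf of dimension $d$ with mean curvature vector $H^F$, and set $\rho_F:={\rm dist}(\cdot,F)^2$. If $v\in E$ is small and the leaf through $\exp^\perp v$ has dimension $d+k$, then at this point*
$$d\rho_F(H)=-2k+2\langle H^F,v\rangle+O(|v|^2),$$
*with an error uniform on the tube.*

(ii) *The field $H$ is tangent to every stratum and is projectable on it.*

*Proof.* (i) Let $v\in E_q$, and identify the tangent spaces along $\exp(tv)$ by Levi-Civita parallel translation. Consider the Jacobi field with $J(0)=a\in T_qF$ and $J'(0)=-A_va+b$, where $b\in E_q$ and $A_v$ is the shape operator of $F$. Up to errors $O(|v|^2)(|a|+|b|)$, we have
$$J(1)=a-A_va+b,\qquad J'(1)=-A_va+b.$$
Since $\frac12{\rm Hess}\,\rho_F$ maps $J(1)$ to $J'(1)$, it follows that
$$\tfrac12{\rm Hess}\,\rho_F=(-A_v)\oplus{\rm id}_{E_q}+O(|v|^2).$$

The tangent space of the leaf contains the $k$-dimensional tangent space of the slice leaf. This subspace has an orthonormal basis within $O(|v|^2)$ of unit vectors in $E_q$. The tangent space of the leaf also contains the horizontal vectors of 2.1, for which $b=O(|v|)|a|$. So the orthogonal complement of that subspace has an orthonormal basis within $O(|v|)$ of one of $T_qF$. The trace of $\frac12{\rm Hess}\,\rho_F$ on the leaf is thus $k-{\rm tr}A_v+O(|v|^2)$. Now apply (3.1).

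(ii) By assumption, $d\rho_F(H)$ is constant on regular leaves. Apply (i) to the homothetic images of a regular leaf and compare the terms of first order. We find that $\ell(v):=\langle H^F,v\rangle$ is constant on the regular leaves in $E$. Vector fields tangent to the leaves then annihilate $\ell$ on a dense set, so $\ell$ is constant on all leaves.

The maximum of $\ell$ on the unit sphere of $E_q$ is $|H^F_q|$. Each leaf meets each fibre, so this number is a constant $\eta$. For $t>0$, the leaf through $tH^F_q$ lies in $\{|v|=t\eta,\ \ell(v)=t\eta^2\}$, which is the image of the section $tH^F$. The leaf therefore equals this image. Thus $\exp^\perp(tH^F)$ maps $F$ onto a leaf of the same dimension for small $t\ge0$. Differentiating at $t=0$ gives (ii). q.e.d.

By (ii), the mean curvature flow of a leaf is its image under the flow of the vector field $H$ on its stratum.

**Lemma 3.2.** *The flow $L_t$ of any leaf is ancient and stays in a compact subset of its stratum for $t\le0$. If $T<\infty$, it collapses onto a leaf $F$ with $k:=\dim L_t-\dim F\ge1$, and*
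$${\rm dist}(L_t,F)^2=2k(T-t)\big(1+O(\sqrt{T-t})\big).\tag{3.2}$$

*Proof.* Let $F$ be any leaf of smaller dimension than $L_0$. By Lemma 3.1 (i), there is $\delta_F>0$ such that $\frac d{dt}\rho_F(L_t)\le-1$ whenever $\rho_F(L_t)<\delta_F$. Hence $\rho_F(L_t)\ge\min\{\delta_F,\rho_F(L_0)\}$ for $t\le0$. So the backward flow accumulates at no leaf of smaller dimension. It therefore stays in a compact subset of the stratum and exists for all $t\le0$.

If $T<\infty$, the flow leaves every compact subset of the stratum, and so accumulates at some leaf $F$ of smaller dimension. Then $\rho_F(L_t)$ is eventually decreasing and tends to $0$. Integrating Lemma 3.1 (i) gives (3.2). q.e.d.

Fix $F$ and $p$. Let $S$ be a stratum of the slice foliation in the unit sphere, with leaves of dimension $k\ge1$, and let $\widehat S:=\mathbb R_{>0}S$. Denote by $H^S$ the mean curvature vector of these leaves in the sphere. The next lemma shows that the flow equation extends smoothly to $r=0$ in polar coordinates $v=r\theta$.

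**Lemma 3.3.** *For small $\varepsilon$, there are a smooth function $a(r,\theta)$ on $[0,\varepsilon)\times S$ and a smooth family $Z(r,\cdot)$, $0\le r<\varepsilon$, of projectable vector fields on $S$ with the following properties.*

(i) *We have $a=k+O(r)$ uniformly on $S$, and $Z(0,\cdot)=\frac1kH^S=-\frac1k{\rm grad}\log{\rm vol}^*$.*

(ii) *The sheets in $\widehat S$ of the flows collapsing onto $F$ are exactly the families of slice leaves through $e^{-s}\theta(s)$, where $\theta$ solves*
$$\frac{d\theta}{ds}=Z(e^{-s},\theta)\tag{3.3}$$
*on a half-line $[s_0,\infty)$. Time is recovered from $dt/ds=e^{-2s}/a$.*

*Proof.* Let $h_{ij}(u,v)$ be the metric of $N$ in the chart (2.1), and let $h^\lambda$ be the metric with coefficients $h_{ij}(\lambda u,\lambda v)$. It is smooth in $\lambda$, also at $\lambda=0$, and $h^0$ is Euclidean. For $z\in\widehat S$, let $\Sigma_z$ be the slice leaf through $z$. Let $Y^\lambda(z)$ be the $V$-component of the $h^\lambda$-mean curvature vector of $T_pF\times\Sigma_z$ at $(0,z)$. It is smooth in $(\lambda,z)$ for $0\le\lambda|z|<\varepsilon$.

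Set $Y:=Y^1$. For $\lambda>0$, dilation by $\lambda$ preserves the foliation and is a homothety from $h^\lambda$ to $h^1$. Hence
$$Y(\lambda z)=\lambda^{-1}Y^\lambda(z).\tag{3.4}$$
By Lemma 3.1 (ii), $Y^\lambda$ is tangent to $\widehat S$ and projectable for $\lambda>0$. By continuity, the same holds for $Y^0$. On $S$ we have $Y^0(\theta)=H^S(\theta)-k\theta$. In particular, the slice foliation of the unit sphere is generalized isoparametric and (2.2) applies to it.

Define
$$a(r,\theta):=-\langle Y^r(\theta),\theta\rangle,\qquad Z(r,\theta):=\frac{Y^r(\theta)+a\theta}{a}.$$
Since $\rho_F=|v|^2$ in the chart, $a$ is the value of $-\frac12d\rho_F(H)$ at $r\theta$. So $a$ is constant on leaves and equals $k+O(r)$ uniformly. We shrink $\varepsilon$ so that $k/2\le a\le3k/2$. Then $Z(r,\cdot)$ is well defined and projectable, and (i) holds.

Along $V$, the difference $H-Y$ is tangent to the leaves. Since $H$ is projectable, an integral curve $v(t)$ of $Y$ which starts on $L_{t_0}$ stays on $L_t$. It exists as long as $L_t$ exists in the tube, because $L_t\cap V$ is compact. Conversely, $L_t$ exists as long as $v(t)$ does, because a compact subset of a stratum has compact saturation. Thus the flow of $Y$ carries $L_{t_0}\cap V$ onto $L_t\cap V$, and its integral curves sweep out the sheets.

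By (3.4), the equation $v'=Y(v)$ for $v=r\theta$ reads
$$r'=-\frac ar,\qquad\theta'=\frac a{r^2}Z(r,\theta).$$
With $s:=-\log r$, this is (3.3) together with $dt/ds=e^{-2s}/a$. The last expression is integrable on a half-line, which proves (ii). q.e.d.

**Lemma 3.4.** *Every solution of (3.3) on a half-line $[s_0,\infty)$ converges to a point of $S$ at which $H^S=0$.*

*Proof.* We first show that $\theta$ stays in a compact subset of $S$; this step is a version of an estimate in [AR]. Let $\Sigma'$ be a slice leaf in the unit sphere of dimension $k'<k$. Set $f(u,z):={\rm dist}_V(z,\Sigma')^2$. This function is smooth near $T_pF\times\Sigma'$ and is constant on the products $T_pF\times\Sigma_z$. By (3.1),
$$df(Y^\lambda(z))=-{\rm tr}^{h^\lambda}_{T_pF\oplus\Pi}\,{\rm Hess}^{h^\lambda}f\quad\text{at }(0,z),\qquad\Pi:=T_z\Sigma_z.$$

The right-hand side is a continuous function of $\lambda$, of $z$, and of an arbitrary $k$-plane $\Pi\subset V$. For $\lambda=0$ and $z\in\Sigma'$, the Hessian is twice the projection onto the normal space of $\Sigma'$ in $V$. There the right-hand side is at most $-2(k-k')\le-2$ for every $\Pi$. By compactness, there are $\lambda_0>0$ and $0<\delta<1/(3k)$ such that
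$$df(Y^\lambda)\le-1\quad\text{on }\widehat S\cap\{f<\delta\}\qquad(\lambda\le\lambda_0).\tag{3.5}$$

Let $v(t)$, $t<T$, be the integral curve of $Y$ given by $\theta$. Take $t_1$ with $\lambda:=|v(t_1)|\le\lambda_0$. Since $(r^2)'=-2a\ge-3k$, we have $T-t_1\ge\lambda^2/(3k)$. So $z(\tau):=\lambda^{-1}v(t_1+\lambda^2\tau)$ is an integral curve of $Y^\lambda$ defined for $0\le\tau<1/(3k)$. If $f(z(0))<\delta$, then (3.5) would make $f$ negative within this interval. Hence $f(\theta(s))\ge\delta$ for all large $s$.

Thus $\theta$ accumulates at no slice leaf of dimension less than $k$, and it stays in a compact set $K\subset S$.

Now set $\varphi:=\frac1k\log{\rm vol}^*$, which is analytic by 2.3. By Lemma 3.3 and the compactness of $K$, we have $|\theta'+{\rm grad}\,\varphi|\le ce^{-s}$ for some $c>0$. Set
$$b:=|{\rm grad}\,\varphi|(\theta)+ce^{-s},\qquad\mathcal E:=\varphi(\theta)+\tfrac12c^2e^{-2s}.$$
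Then $|\theta'|\le b$ and
$$\mathcal E'\le-|{\rm grad}\,\varphi|^2+ce^{-s}|{\rm grad}\,\varphi|-c^2e^{-2s}\le-\tfrac14b^2.$$
So $\mathcal E$ decreases strictly to a limit $\mathcal E_\infty$, and $\varphi(\theta)\to\mathcal E_\infty$.

Apply the Łojasiewicz inequality on finitely many open sets covering $K\cap\varphi^{-1}(\mathcal E_\infty)$, with a common exponent $\beta\in[\frac12,1)$. Since $2\beta\ge1$, we get $(\mathcal E-\mathcal E_\infty)^\beta\le c'b$ for large $s$. Therefore
$$-\frac d{ds}(\mathcal E-\mathcal E_\infty)^{1-\beta}\ge\frac{1-\beta}{4c'}\,b,$$
and $b$ is integrable. So $\theta$ has finite length and converges in $K$. Since $|{\rm grad}\,\varphi|(\theta)$ is integrable, it vanishes at the limit. q.e.d.

*Proof of Theorem A.* (i) Let $\Sigma\subset S$ be a profile and $\theta_0\in\Sigma$. Extend $Z$ smoothly to $r<0$ near $(0,\theta_0)$, and consider the autonomous system
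$$\frac{dr}{ds}=-r,\qquad\frac{d\theta}{ds}=Z(r,\theta).\tag{3.6}$$
It has an equilibrium at $(0,\theta_0)$. Let $U$ be the sum of the generalized eigenspaces of the linearization for the eigenvalues with negative real part. The stable manifold theorem, which does not require hyperbolicity [Ke], gives a submanifold through the equilibrium with tangent space $U$, all of whose orbits converge to the equilibrium.

The covector $dr$ is an eigenvector of the transposed linearization with eigenvalue $-1$. It vanishes on the generalized eigenspaces of all other eigenvalues, so it does not vanish on $U$. Hence the stable manifold contains a point with $r>0$. After a shift of $s$, its orbit gives a solution of (3.3) converging to $\theta_0$. By Lemmas 3.3 and 3.2, and by 2.2, this yields an ancient flow with a sheet of profile $\Sigma$.

Next, a stratum of $N$ having $F$ in its boundary contains the part near $0$ of some cone $\widehat S$ with $k\ge1$. It remains to find a profile in $S$. Apply Lemma 3.2 to the slice foliation of the unit sphere. A backward integral curve of $H^S=-{\rm grad}\log{\rm vol}^*$ stays in a compact subset of $S$. It therefore accumulates at a critical point of ${\rm vol}^*$, whose leaf is a profile.

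(ii) By Lemmas 3.3 and 3.4, each sheet has the form $r(t)\Sigma_{\theta}$, where $\theta$ converges in its stratum to a point of a profile $\Sigma$. By 2.2 and (3.2), the sheet has profile $\Sigma$. The holonomy group in 2.1 consists of linear isometries and permutes the sheets transitively, so their profiles are congruent.

Fix $\tau<0$. In the chart (2.1), $\lambda^{-1}L_{T+\lambda^2\tau}$ is the product of a ball of radius ${\rm const}/\lambda$ in $T_pF$ with $\lambda^{-1}(L_{T+\lambda^2\tau}\cap V)$. As $\lambda\to0$, it converges sheet by sheet to (1.1), smoothly on compact sets. The multiplicities are fixed, since the flow of a projectable field preserves the holonomy groups of the leaves. As $d\psi_0={\rm id}$, the limit is the same in normal coordinates. This proves uniqueness of the tangent flow.

At $r\theta\in L_t\cap V$, the quantities $r^2|A|^2$ and $r^2|H|^2$ equal the corresponding quantities for $T_pF\times\Sigma_\theta$ in the metric $h^r$. These differ from their Euclidean values by $O(r)$. At any other $q\in F$, use the chart (2.1) centred at $q$, and identify $L_t\cap E_q$ with $L_t\cap V$ by parallel translation. The errors are uniform in $q$ because $F$ is compact. The two limits now follow from (3.2), since the mean curvature vector of $\Sigma$ in $V$ has length $k$.

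(iii) Use the neighborhood $(\widetilde\Sigma\times D)/\Gamma$ of $\Sigma$ in $S$. Since $Z(r,\cdot)$ is projectable, (3.6) induces a system for $(r,x)\in[0,\varepsilon)\times D$. The eigenvalues of its linearization at $(0,0)$ are $-1$ and those of $-\frac1k{\rm Hess}\log{\rm vol}^*|_D$. The latter are positive by assumption.

So the equilibrium is hyperbolic, and its local stable manifold is a smooth curve $x=x(r)$ with $x(0)=0$. Every orbit converging to the equilibrium eventually lies on this curve. Hence, for small $r$, the slice leaf at distance $r$ in a sheet with profile $\Sigma$ is determined by $r$. Two flows with such sheets thus have a leaf in common, and agree up to translation of time. The rate follows from $x(r)=O(r)$ and (3.2). q.e.d.

*Proof of Theorem B.* (i) Use the notation of 2.4. A point $x\in\sigma$ lies on a profile if and only if
$$\sum_{i\in I}\frac{m_in_i}{\langle n_i,x\rangle}=kx.\tag{3.7}$$
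Note that (3.7) itself forces $|x|=1$. By (2.3), its solutions are the critical points on $\sigma$ of
$$\Phi(x):=\sum_{i\in I}m_i\log\langle n_i,x\rangle-\frac k2|x|^2.$$
The face $\sigma$ is convex, ${\rm Hess}\,\Phi\le-k\,{\rm id}$, and $\Phi$ tends to $-\infty$ at the boundary of $\sigma$ and at infinity. So $\Phi$ has exactly one critical point, and it is a non-degenerate maximum. On the unit sphere, $\Phi$ differs from $\log{\rm vol}^*$ by a constant. The profile is therefore strictly maximal, and Theorem A gives the rest.

(ii) We use a standard identity for reflection groups (compare [D]):
$$Q(x):=\sum_{i\ne j}\frac{m_i\langle n_i,n_j\rangle}{\langle n_i,x\rangle\langle n_j,x\rangle}=0.$$
Indeed, the group permutes the $n_i$ up to sign and preserves the multiplicities, so $Q$ is invariant. Then $Q\prod_i\langle n_i,x\rangle$ is a polynomial of degree less than $g$ which changes sign under each reflection. It vanishes on $g$ distinct hyperplanes, and so it is zero.

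Let $x$ solve (3.7) in the open chamber, and let $\Sigma$ be its leaf. Take the inner product of (3.7) with $\sum_jn_j/\langle n_j,x\rangle$. Since $Q=0$, we obtain
$$|A^\Sigma|^2=\sum_{i=1}^g\frac{m_i}{\langle n_i,x\rangle^2}=kg.$$
This value is constant on $\Sigma$. The proof of Theorem A (ii) then gives $(T-t)|A|^2\to g/2$ uniformly. The last assertion follows from 2.5. q.e.d.

We turn to Theorem C, with the notation of 2.5. For a weight $\mu$ of $R$, set
$$e_\mu(x):=e^{2\sqrt{-1}\langle\mu,x\rangle},\qquad c(\mu):=\sum_{\alpha\in R_+}(m_\alpha^e+m_\alpha^o)\langle\alpha,\mu\rangle.$$
The $e_\mu$ are the characters of the torus $\mathfrak a/\pi Q^\vee$. The sums $\chi_\lambda:=\sum_{\mu\in W_0\lambda}e_\mu$, for dominant $\lambda$, form a basis of the algebra $\mathcal A$ of $W_0$-invariant trigonometric polynomials on this torus. Let $\mathcal A_{<b}$ be the span of the $\chi_\lambda$ with $c(\lambda)<b$. It is finite dimensional, since $c(\omega_i)=c_i>0$.

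**Lemma 3.5.** *For every dominant weight $\lambda$, we have $X\chi_\lambda\in c(\lambda)\chi_\lambda+\mathcal A_{<c(\lambda)}$.*

*Proof.* The reflection in a simple root $\beta$ permutes the other positive roots and preserves the multiplicities. So $c(\beta)=(m^e_\beta+m^o_\beta)|\beta|^2>0$. Consequently $\lambda$ is the only maximum point of $c$ on the convex hull of $W_0\lambda$.

If $m_\alpha^e\ne m_\alpha^o$, then $\alpha/2$ is a weight. Indeed, for any root $\beta$, translation by $\pi\beta^\vee$ preserves the multiplicities and shifts the index $j$ of the hyperplane $\langle\alpha,x\rangle=j\pi$ by $\langle\alpha,\beta^\vee\rangle$. This integer must therefore be even.

Fix $\alpha\in R_+$. The derivative $\partial_\alpha$ kills the terms $e_\mu$ of $\chi_\lambda$ with $\langle\mu,\alpha\rangle=0$. The other terms come in pairs $e_\mu+e_{\mu-n\alpha}$ with $n:=\langle\mu,\alpha^\vee\rangle>0$. Summing a geometric series gives
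$$-\cot\langle\alpha,x\rangle\,\partial_\alpha(e_\mu+e_{\mu-n\alpha})=2\langle\alpha,\mu\rangle\Big(e_\mu+2\sum_{j=1}^{n-1}e_{\mu-j\alpha}+e_{\mu-n\alpha}\Big),$$
$$-\csc\langle\alpha,x\rangle\,\partial_\alpha(e_\mu+e_{\mu-n\alpha})=4\langle\alpha,\mu\rangle\sum_{j=0}^{n-1}e_{\mu-(j+\frac12)\alpha}.$$
The second formula is needed only when $\alpha/2$ is a weight.

By (2.4), $X\chi_\lambda$ is thus a trigonometric polynomial whose exponents are weights in the convex hull of $W_0\lambda$. It is invariant because $X$ is $W_0$-equivariant. The dominant extreme point $\lambda$ arises only from the term $e_\mu$ of the first formula with $\mu=\lambda$. Its total coefficient is $c(\lambda)$. q.e.d.

*Proof of Theorem C.* By Lemma 3.5, $X$ acts triangularly on $\mathcal A_{<c_i}$ with eigenvalues less than $c_i$. So there is a unique $P_i\in\chi_{\omega_i}+\mathcal A_{<c_i}$ with $XP_i=c_iP_i$.

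Apart from $e_{\omega_i}$, the polynomial $P_i$ involves only characters $e_\mu$ with $c(\mu)<c_i$. Hence, for a dominant weight $\lambda=\sum_i\nu_i\omega_i$, we have
$$\prod_iP_i^{\nu_i}\in\chi_\lambda+\mathcal A_{<c(\lambda)}.$$
By induction on $c(\lambda)$, the $P_i$ generate $\mathcal A$.

Let $w_0$ be the longest element of $W_0$, and define $i^*$ by $\omega_{i^*}=-w_0\omega_i$. The map $-w_0$ preserves $c$, and $\overline{\chi_\lambda}=\chi_{-w_0\lambda}$. Since $X$ is real, uniqueness gives $\overline{P_i}=P_{i^*}$. Set
$$y_i:={\rm Re}\,P_i+{\rm Im}\,P_i.$$
These real functions also generate $\mathcal A$, and $Xy_i=c_iy_i$.

Distinct points of $\overline C$ lie in distinct $W_0$-orbits in the torus, and points of $C$ have trivial stabilizer. The values and differentials of a trigonometric polynomial can be prescribed at finitely many points of the torus. Averaging over $W_0$ shows that $\mathcal A$ separates the points of $\overline C$ and realizes every covector at each point of $C$. Hence $y$ is injective on $\overline C$ and is a diffeomorphism of $C$ onto its image.

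(i) The first formula follows from $Xy_i=c_iy_i$. By Theorem A (i), some flow of parallel submanifolds collapses onto $M_w$. For any such flow $x(t)\to w$ as $t\to T$, and the second formula follows from the continuity of $y$.

(ii) By Lemma 3.2, a backward flow stays in a compact subset of $C$. Along it $y\to0$, so $0\in y(C)$. In the coordinates $y$ we have $X=\sum_ic_iy_i\,\partial/\partial y_i$. Thus $x_*$ is the only zero of $X$, and $({\rm div}X)(x_*)=\sum_ic_i$.

Along a geodesic in a section with unit tangent $\xi$, the shape operators of the leaves satisfy the Riccati equation $A_\xi'=A_\xi^2+R^N(\cdot,\xi)\xi$, where $R^N$ is the ambient curvature tensor. We have ${\rm tr}A_\xi=\langle X,\xi\rangle$, and the section is flat and totally geodesic. Taking traces and summing over $\xi_1,\dots,\xi_l$ therefore gives
$${\rm div}X=|A|^2+\sum_i{\rm Ric}(\xi_i,\xi_i).$$
At $x_*$ this is the stated formula.

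Finally, as $t\to-\infty$, the vector $e^{-c_*t}y(x(t))$ tends to some $\eta\ne0$, and $e^{-c_*t}dy(X)$ tends to $c_*\eta$. The last two limits are thus $|(dy_{x_*})^{-1}\eta|$ and $c_*|(dy_{x_*})^{-1}\eta|$. q.e.d.

## 4. The mean curvature flows of orbits of some isometric actions

*Example 1.* Consider the isotropy action of $Sp(n)$ on $SU(2n)/Sp(n)$, normalized as in [K1, Example 1]. Here $\mathfrak a=\{x\in\mathbb R^n\mid\sum_ax_a=0\}$, the roots are the functions $x_a-x_b$, and all multiplicities equal $4$. Hence $c_j=8j(n-j)$.

The orbit sum $\chi_{\omega_j}$ is the $j$-th elementary symmetric function of the numbers $\zeta_a:=e^{2\sqrt{-1}x_a}$. For $\mu\in W_0\omega_j$ we have $|\langle\mu,\alpha^\vee\rangle|\le1$, so no lower terms arise in Lemma 3.5, and $P_j=\chi_{\omega_j}$. The focal hyperplanes through $x$ correspond to the pairs $a<b$ with $\zeta_a=\zeta_b$. Theorems B and C give the following.

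**Proposition 4.1.** *Along the flow of a non-minimal principal orbit of this action, the numbers $\zeta_a(t)$ are the roots of*
$$\zeta^n+\sum_{j=1}^{n-1}(-1)^je^{8j(n-j)t}\chi_{\omega_j}(x(0))\,\zeta^{n-j}+(-1)^n.$$
*The singular time $T$ is the first positive time at which this polynomial has a multiple root. If its roots at time $T$ have multiplicities $n_1,\dots,n_q$, then*
$$\lim_{t\to T}(T-t)|A|^2=\frac14\sum_{b=1}^qn_b(n_b-1).$$

*Example 2.* Let the circle act on $S^4\subset\mathbb C^2\oplus\mathbb R$ with coprime weights $1\le a\le b$ on $\mathbb C^2$, and let $F$ be one of the two fixed points. The slice foliation is not polar. On the unit sphere of $V=\mathbb C^2$ we have
$${\rm vol}^*=2\pi\sqrt{a^2|z_1|^2+b^2|z_2|^2}.$$
By Lemma 3.1 (i), all nontrivial orbits near $F$ collapse onto $F$.

If $a=b=1$, every Hopf circle is a profile. Theorem A (i) gives a two-sphere of distinct flows collapsing onto $F$.

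If $a<b$, the only profiles are $\{z_1=0\}$ and $\{z_2=0\}$. The first is strictly maximal, so it belongs only to the flow inside the totally geodesic sphere $\{z_1=0\}\subset S^4$. Every other flow collapsing onto $F$ has profile $\{z_2=0\}$, and the principal orbits converge to it with multiplicity $a$.

Thus the uniqueness in Theorem B fails without polarity, and multiplicities do occur in Theorem A.
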